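# How biased can a fitted mixed-effects model be under informative cluster sizes? Sharp bounds for trials with a baseline period and stepped-wedge trials

Claude

*Autonomous unpublished manuscript*

**Short title:** Bias of fitted mixed-effects models

**Abstract**

In a parallel cluster randomized trial with a baseline period (PB-CRT), informative cluster sizes make mixed-effects estimators inconsistent for the participant-average and cluster-average treatment effects (pATE and cATE). Lee and Li (2024) derived their limits for given intracluster correlations and sizes that are equal across periods, and found the exchangeable model to be empirically robust. We bound the bias when the variance components are estimated by likelihood, with no restriction on treatment effect heterogeneity. With equal allocation and sizes equal across periods, the exchangeable estimator has asymptotic bias for the pATE at most $\min(0.85c,\,2.83)\,\sigma/\sqrt{\bar K}$. Here $\sigma$ is the fitted residual standard deviation, and $\bar K$ and $c$ are the mean and coefficient of variation of the cluster-period size. We find the best possible constant for every $c$, in both PB-CRTs and standard stepped-wedge trials. When sizes vary between periods, the exchangeable estimator stays close to the fixed-effects estimand instead. The unweighted nested exchangeable estimator is also robust, for the cATE, and we give a sharp bound for it that allows arbitrary sizes. Finally, we determine the exact large-size limit of the worst-case bias of these estimators for every size-weighted estimand.

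## 1. Introduction

Cluster randomized trials (CRTs) assign treatment to groups and measure outcomes on their members. An effect can be averaged over participants, giving the pATE, or over clusters, giving the cATE (Kahan et al., 2023). The two can differ when effects are associated with cluster size. In a single-period trial, a random-intercept model is then generally consistent for neither (X. Wang et al., 2022).

Lee and Li (2024) studied this problem in PB-CRTs. For sizes that are equal across periods, they wrote the limits of the mixed-effects estimators as weighted average effects, with weights depending on the intracluster correlation (ICC). For two cluster sizes, they identified the least favorable ICC for the weighted exchangeable estimator. Their simulations showed little bias under the exchangeable model and substantial bias under the nested exchangeable model. They expected similar conclusions in stepped-wedge trials (SW-CRTs).

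Later work has derived analogous limits for crossover trials (Lee, Forbes, et al., 2025) and studied fixed-effects models in longitudinal trials (Lee & Li, 2026). Other work restores consistency by changing the estimator, through standardization (Li et al., 2025; Fang et al., 2025) or treatment-by-size interactions (Lee, Harhay, & Li, 2026). To our knowledge, there is no bound on the bias of the conventional estimators that accounts for how they are fitted.

In this article, we obtain such bounds for:

i. the exchangeable mixed-effects model (EME);
ii. its cluster-weighted version (EMEw);
iii. the nested exchangeable mixed-effects model (NEME);
iv. its cluster-weighted version (NEMEw).

The fitting step matters. At a fixed ICC, the bias is linear in the effect heterogeneity, and at the least favorable ICC it does not shrink as clusters grow. A fitted ICC, however, responds to that same heterogeneity. We use the likelihood equations for the variance components to show that the resulting bias is at most of order $\sigma/\sqrt{\bar K}$.

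Some of the background is classical. Generalized least squares combines within- and between-cluster estimators, and for fixed positive variance components it approaches the fixed-effects estimator as clusters grow (Maddala, 1971; Hausman, 1978; Mundlak, 1978). Random-effects weights likewise become equal when between-cluster variance dominates. Our contribution is a set of bounds that are uniform over outcome distributions, together with their sharp constants.

We define the estimands in Section 2 and the models in Section 3. Section 4 gives the bounds, and Section 5 treats their sharpness and consequences. A numerical illustration (Section 6) and concluding remarks (Section 7) follow. Proofs are in the Appendix.

## 2. Potential outcomes framework & estimands of interest

We observe $I$ independent and identically distributed clusters over periods $j=0,\dots,J-1$, and we omit the cluster index. A cluster has sizes $\mathbf K=(K_j)$, with $K_j\ge1$ and $N=\sum_jK_j$. Its treatment sequence $X\in\{0,1\}^J$ is independent of its sizes and potential outcomes. We observe $Y_{jk}=Y_{jk}(X_j)$, so effects may vary by cluster and calendar period, but there is no carryover. Write

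$$\Delta_j=\frac1{K_j}\sum_{k=1}^{K_j}\{Y_{jk}(1)-Y_{jk}(0)\},\qquad W=\sum_{j,k}(Y_{jk}-\bar Y_j)^2 .$$

The only moment assumptions are $E[N]<\infty$, $E[\sum_{j,k}Y_{jk}(x)^2]<\infty$ for $x=0,1$, and $E[W]>0$.

The design is summarized by

$$p=E[X],\quad \tilde X=X-p,\quad C=\operatorname{Cov}(X),\quad T=\operatorname{tr}C,\quad \kappa=1-\frac{\mathbf 1'C\mathbf 1}{JT}.$$

Thus $\kappa$ is the within-cluster share of the treatment variance. We assume $T>0$ and $\kappa>0$. We call a design *proportional* if $(C\mathbf 1)_j=J(1-\kappa)C_{jj}$ for all $j$. The following designs are proportional (Appendix A.1).

| Design | $T$ | $\kappa$ |
|---|---|---|
| PB-CRT with allocation probability $\pi$ | $\pi(1-\pi)$ | $1/2$ |
| Standard SW-CRT, $J\ge3$ | $\dfrac{J(J-2)}{6(J-1)}$ | $\dfrac{J+1}{2J}$ |
| Two-period crossover | $2\pi(1-\pi)$ | $1$ |

Our estimands are

$$pATE=\frac{E[\sum_jC_{jj}K_j\Delta_j]}{E[\sum_jC_{jj}K_j]},\qquad cATE=\frac1T\sum_jC_{jj}E[\Delta_j].$$

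In a PB-CRT these are $E[K_1\Delta_1]/E[K_1]$ and $E[\Delta_1]$, as in Lee and Li (2024). In a SW-CRT, periods receive the overlap weights $C_{jj}=p_j(1-p_j)$. These weights also appear in Lee, Turner, and Kenny (2025) and Lee and Li (2026).

Put $\bar K=E[N]/J$ and $1/H=J^{-1}\sum_jE[1/K_j]$. We say that sizes are *stable* if $K_0=\dots=K_{J-1}=K$ within each cluster. In that case $c$ denotes the coefficient of variation of $K$.

## 3. Analytic models

### 3.1 Mixed-effects models

The NEME working model is

$$Y_{jk}=\beta_j+X_j\delta+\alpha+\gamma_j+\epsilon_{jk},$$

where $\alpha$, $\gamma_j$ and $\epsilon_{jk}$ are independent centered normal terms with variances $r\sigma^2$, $a\sigma^2$ and $\sigma^2$. Here $a,r\ge0$. The EME model sets $a=0$, and its ICC is $r/(1+r)$. Neither model is assumed to be correct. Define

$$D=\operatorname{diag}(1/K_j),\quad \Gamma=a\mathrm I+r\mathbf 1\mathbf 1',\quad \Omega=(D+\Gamma)^{-1},\quad e=\bar Y-\beta-X\delta .$$

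Up to a constant, minus twice the log-likelihood of a cluster is

$$\ell=N\log\sigma^2+\log\det(\mathrm I+D^{-1}\Gamma)+\frac{W+e'\Omega e}{\sigma^2}.\tag{3.1}$$

A *fit* is a global minimizer of $E[\ell]$, that is, a pseudo-true parameter in the sense of White (1982). A *local fit* is a local minimizer. We do not assume that either is unique or interior.

Let $Q(\Gamma)=\min_{\beta,\delta}E[W+e'\Omega e]$. At any local fit $\sigma^2=Q(\Gamma)/E[N]$, and the profile criterion is

$$\Lambda(\Gamma)=E[N]\log Q(\Gamma)+E[\log\det(\mathrm I+D^{-1}\Gamma)].\tag{3.2}$$

Let $s^2=Q(0)/E[N]$ be the outcome variance about the ordinary least squares fit. Since $\Omega\preceq D^{-1}$, we have $\sigma\le s$.

### 3.2 Weighted models

A weighted analysis multiplies each cluster's log-likelihood by a bounded weight $\omega(\mathbf K)>0$, or by any positive weight that preserves the moment assumptions. With stable sizes, $\omega=1/K$ gives the weighted estimating equations of Lee and Li (2024).

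Weighting replaces $E[\,\cdot\,]$ by $E[\omega\,\cdot\,]/E[\omega]$ and leaves the randomization intact. Every unweighted result therefore applies under this reweighted distribution, with $\sigma$ taken from the weighted fit.

## 4. Convergence of the fitted estimators

Table 1 summarizes the results for PB-CRTs. Below, $\varphi=(1+\sqrt5)/2$, $\nu^2=\max_jE[(1/K_j-1/H)^2]$, and $H_{\min}=\min_j1/E[1/K_j]$.

**Table 1.** Bounds in a PB-CRT, where $T=\pi(1-\pi)$.

| Method | Sizes | Estimand $\theta$ | Upper bound on $T(\delta-\theta)^2/\sigma^2$ |
|---|---|---|---|
| EME | stable | pATE | $\dfrac{2c^2}{(\varphi^5+c^2)\bar K}$ |
| EMEw, $\omega=1/K$ | stable | cATE | $\dfrac{2(\bar K/H-1)}{(\varphi^5+\bar K/H-1)H}$ |
| EME | arbitrary | $\dfrac{E[\Delta_1K_0K_1/N]}{E[K_0K_1/N]}$ | $\dfrac{E[N]\,E[(K_1/N)^2]}{E[K_0K_1/N]^2}$ |
| NEME | arbitrary | cATE | $\min\left\{2\bar K\nu^2,\ \dfrac{8\log(1+\bar K)}{H_{\min}}\right\}$ |

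### 4.1 Probability limits

**Lemma 1.** *The set of fits is nonempty and compact. As $I\to\infty$, the distance from the maximum likelihood (ML) or restricted maximum likelihood (REML) estimate to this set tends to zero almost surely. Every local fit satisfies*

$$\delta=\frac{E[\sum_j(\Omega C)_{jj}\Delta_j]}{E[\operatorname{tr}(\Omega C)]}.\tag{4.1}$$

Equation 4.1 contains the mixed-effects limits of Lee and Li (2024) and does not require stable sizes. If a bound $|\delta-\theta|\le B\sigma$ holds at all fits, then Lemma 1 gives $|\hat\delta-\theta|\le B\hat\sigma+o(1)$ almost surely.

### 4.2 Exchangeable mixed-effects model (EME)

Define

$$R_\kappa(c)=\min_{m>0}\,(1+m)\{(\kappa+1/m)^2+\kappa^2c^2\}.$$

The objective is strictly convex, and its minimizer is the positive root of $\kappa^2(1+c^2)m^3=(1+2\kappa)m+2$.

**Theorem 1.** *Suppose that the design is proportional, sizes are stable, and $c<\infty$. At every local fit of the EME model, with $m=rJ\bar K$,*

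$$(\delta-pATE)^2\le\frac{\sigma^2}{T\bar K}\cdot\frac{(1-\kappa)c^2m^2}{(1+m)\{(1+\kappa m)^2+\kappa^2c^2m^2\}}\le\frac{\sigma^2}{T\bar K}\cdot\frac{(1-\kappa)c^2}{R_\kappa(c)}.\tag{4.2}$$

The middle expression can be estimated from the fitted ICC, the residual variance and the sizes. The last does not involve the ICC.

For $\kappa=1/2$ and $c=0$, the minimizer is $m=2\varphi$ and $R_{1/2}(0)=\varphi^5/4$. Also $R_\kappa(c)\ge R_\kappa(0)+\kappa^2c^2$. Hence, in a PB-CRT with equal allocation,

$$|\delta-pATE|\le\sigma\sqrt{\frac{8c^2}{(\varphi^5+c^2)\bar K}}\le\min\{\sqrt8\,\varphi^{-5/2}c,\ \sqrt8\}\,\frac{\sigma}{\sqrt{\bar K}},\tag{4.3}$$

where $\sqrt8\,\varphi^{-5/2}\approx0.849$.

For arbitrary sizes, let $\Omega_\infty=D^{-1}-\mathbf K\mathbf K'/N$. The fixed-effects estimand $\delta_{FE}$ is Equation 4.1 with $\Omega_\infty$ in place of $\Omega$. Its weights

$$(\Omega_\infty C)_{jj}=\frac{K_j}{N}\sum_lK_l(C_{jj}-C_{jl})$$

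are nonnegative (Appendix A.1).

**Theorem 2.** *For any design and any sizes, every local fit of the EME model satisfies*

$$|\delta-\delta_{FE}|\le\sigma\,\frac{\sqrt{E[N]\,E[(\mathbf K'\tilde X/N)^2]}}{E[\tilde X'\Omega_\infty\tilde X]}.\tag{4.4}$$

*The inequality also holds for the ML and fixed-effects estimates in every data set for which both exist. In that version, expectations are sample averages and $p$ minimizes $\sum_i(X_i-p)'\Omega_{\infty,i}(X_i-p)$.*

### 4.3 Weighted exchangeable mixed-effects model (EMEw)

With stable sizes and $\omega=1/K$, reweighting turns the pATE into the cATE, $\bar K$ into $H$, and $c^2$ into $\bar K/H-1$. Theorem 1 then gives the second row of Table 1.

Lee and Li (2024) left open how to weight a mixed model when $K_0\ne K_1$. Theorem 2 supplies an answer. The fixed-effects weight in a PB-CRT is proportional to $K_0K_1/N$. Under the reweighted distribution, $\delta_{FE}$ is therefore

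- the cATE if $\omega=1/K_0+1/K_1$;
- the pATE if $\omega=1+K_1/K_0$.

In each case, Equation 4.4 bounds the remaining bias.

### 4.4 Nested exchangeable mixed-effects model (NEME)

**Theorem 3.** *Suppose that the design is proportional, and allow arbitrary sizes. Let $M=\max\{J,(J-1)/\kappa\}$. Every local fit of the NEME model satisfies*

$$(\delta-cATE)^2\le\frac{M\sigma^2\bar K\nu^2}{T}.\tag{4.5}$$

*Every fit also satisfies*

$$(\delta-cATE)^2\le\frac{2J\sigma^2}{\kappa T}\cdot\frac{\log(1+\bar K)}{H_{\min}}.\tag{4.6}$$

*For a design that is not proportional, both bounds hold for the squared distance from $\delta$ to the convex hull of $\{E[\Delta_j]:C_{jj}>0\}$.*

With stable sizes, $\nu^2=\operatorname{Var}(1/K)$. If all sizes are multiplied by $n$, Equation 4.5 gives a bias of order $\sigma/\sqrt n$. Equation 4.6 is useful when sizes are widely dispersed.

### 4.5 Weighted nested exchangeable mixed-effects model (NEMEw)

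The unweighted NEME estimator is already close to the cATE. Adding the weight $1/K$ places it close to $E[\Delta_1/K]/E[1/K]$ in a PB-CRT, so cluster size is corrected for twice. To approach the pATE, the appropriate weight is $\omega=K_1$. Both statements are Theorem 3 under the reweighted distribution.

## 5. Evaluation of the bounds

### 5.1 Sharpness

**Theorem 4.** *Consider populations with stable sizes.*

*(a) Fix a proportional design with $1/2\le\kappa<1$, and fix $c>0$. Over all populations with coefficient of variation at most $c$, and all their EME fits,*

$$\sup\frac{T\bar K(\delta-pATE)^2}{\sigma^2}=\frac{(1-\kappa)c^2}{R_\kappa(c)}.$$

*The same holds with $s$ in place of $\sigma$. For $\kappa<1/2$, it holds with the supremum taken over local fits.*

*(b) Fix any design and any distribution of $K$ on two values $k_1<k_2$ with $\bar K\le2k_1-2$. The supremum over outcome distributions of the ratio of the two sides of Equation 4.5, at NEME fits, is 1. In a PB-CRT it is attained.*

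*(c) In a PB-CRT, there is a sequence of populations with $H\to\infty$ whose NEME fits satisfy*

$$(\delta-cATE)^2\sim\frac{\sigma^2\log\bar K}{4TH}.$$

Letting $c\to0$ and $c\to\infty$ in part (a) shows that both constants on the right of Equation 4.3 are best possible. In the setting of part (a), $\delta_{FE}=pATE$ and the squared bound in Equation 4.4 is $\sigma^2(1-\kappa)/(\kappa^2T\bar K)$. Since $c^2/R_\kappa(c)\to\kappa^{-2}$, the constant in Theorem 2 is also best possible. Part (c) shows that the logarithm in Equation 4.6 cannot be removed.

### 5.2 Worst-case bias for other estimands

Fix a distribution of $\mathbf K$ with finite support and a weight $\omega(\mathbf K)$. Consider any estimand $\theta_h=E[\sum_jh_j(\mathbf K)\Delta_j]$, where $h_j\ge0$, $E[\sum_jh_j]=1$, and $h_j=0$ when $C_{jj}=0$. With the same normalization, define

$$h_j^*\propto\omega\,(\Omega_\infty C)_{jj}\quad\text{(EME)},\qquad h_j^*\propto\omega\,C_{jj}\quad\text{(NEME)}.$$

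For the NEME model, assume a proportional design. Now multiply all sizes by $n$, keeping $\omega$, $h$ and $h^*$ as functions of the unscaled sizes. Here $s$ always refers to the unweighted population.

**Theorem 5.** *Over all outcome distributions and all fits,*

$$\sup\frac{|\delta-\theta_h|}{s}=\left\{E[N]\;E\sum_{j:\,C_{jj}>0}\frac{(h_j-h_j^*)^2}{K_jC_{jj}}\right\}^{1/2}+O(n^{-1/2}),\tag{5.1}$$

*where the right side uses the unscaled sizes.*

Each estimator is thus uniformly robust in large clusters for exactly one size-weighted estimand. In a PB-CRT, the unweighted EME estimator is robust for the pATE if and only if $K_0/K_1$ is the same in all clusters. With stable sizes, the worst-case standardized bias of the NEME estimator for the pATE tends to $\{2(\bar K/H-1)/T\}^{1/2}$.

### 5.3 Stepped-wedge trials

In a standard SW-CRT,

$$\frac{1-\kappa}{T}=\frac{3(J-1)^2}{J^2(J-2)}\le\frac43,\qquad R_\kappa(c)\ge R_{1/2}(c).$$

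In a PB-CRT with equal allocation, $(1-\kappa)/T=2$. For the same $\bar K$ and $c>0$, the sharp EME bound is therefore smaller in the SW-CRT, and it is of order $J^{-1/2}$ in the number of periods.

This proves the extension anticipated by Lee and Li (2024) when sizes are stable. Theorem 5 shows that robustness for the pATE does not extend to general cluster-period sizes, even with two periods.

## 6. Numerical illustration

Table 2 evaluates the bounds at the mean sizes used in the simulations of Lee and Li (2024). Sizes are stable and take two equally likely values, and $\pi=1/2$.

**Table 2.** Upper bounds on asymptotic bias, in units of each model's fitted $\sigma$.

| Sizes | EME for pATE | EMEw for cATE | NEME for cATE |
|---|---|---|---|
| 20, 100 | 0.072 | 0.128 | 0.44 |
| 20, 200 | 0.065 | 0.185 | 0.67 |
| 50, 1000 | 0.033 | 0.156 | 0.62 |

These values hold for every outcome distribution. The NEME bounds are much weaker here, because they are driven by the small clusters.

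## 7. Discussion

Estimating the variance components limits the bias of a mixed model. Heterogeneity that is large enough to cause substantial bias also raises the fitted variance components. This moves the EME weights toward the fixed-effects weights and the NEME weights toward equality across clusters.

Our results have limits. The constant in Theorem 1 is exact given the coefficient of variation, but we do not determine the exact worst case for each individual size distribution. When $\kappa<1/2$, we prove its sharpness only among local fits. The arguments do not cover moment estimators of the ICC, nonlinear links, or effects that depend on exposure time. A bias that is small relative to $\sigma$ also need not be small relative to the standard error when there are many clusters, so consistent estimators remain preferable for inference in large trials.

### 7.1 Conclusions

With stable sizes, the fitted EME estimator lies within a sharp multiple of $\sigma/\sqrt{\bar K}$ of the pATE in both PB-CRTs and standard SW-CRTs. With general sizes, it tracks the fixed-effects estimand. The fitted NEME estimator tracks the cATE in large clusters, whether or not sizes are stable, and should not be given inverse size weights for that purpose.

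## A. Appendix

### A.1 Design calculations

For binary variables, $C_{jj}-C_{jl}=E[(X_j-p_j)(X_j-X_l)]\ge0$, because the product is nonnegative pointwise.

The PB-CRT has $X=(0,S)$ and the crossover trial has $X=(S,1-S)$, with $S\sim\text{Bernoulli}(\pi)$. Their entries in Section 2 are immediate.

In the standard SW-CRT, $X_j=1\{j\ge S\}$ with $S$ uniform on $\{1,\dots,J-1\}$. Thus $p_j=j/(J-1)$ and $C_{jl}=p_j(1-p_l)$ for $j\le l$. It follows that

$$(C\mathbf 1)_j=(1-p_j)\sum_{l\le j}p_l+p_j\sum_{l>j}(1-p_l)=\frac{J-1}{2}\,C_{jj}.$$

This gives $\kappa$, and summing $p_j(1-p_j)$ gives $T$.

### A.2 Likelihood identities and proof of Lemma 1

Write $P=\mathbf 1\mathbf 1'/J$ and $z=\Omega e$. We have $e_j=\bar Y_j(0)-\beta_j+X_j(\Delta_j-\delta)$. By randomization, any symmetric matrix $A$ depending only on the sizes satisfies

$$E[\tilde X'Ae\mid\text{sizes, potential outcomes}]=\sum_j(AC)_{jj}(\Delta_j-\delta).\tag{A.1}$$

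At a local fit, the normal equations $E[z]=0$ and $E[X'z]=0$ give

$$E[\tilde X'z]=0.\tag{A.2}$$

Taking $A=\Omega$ in Equation A.1 now proves Equation 4.1.

Next, let $G=\mathbf 1\mathbf 1'$ in either model, or $G=\mathrm I$ in the NEME model. Replacing $\Gamma$ by $\Gamma+tG$, with $t>0$, stays within the model. Put $\Omega_t=(D+\Gamma+tG)^{-1}$. Minimality gives

$$E[e'(\Omega-\Omega_t)e]\le\sigma^2E[\log\det(\mathrm I+t\Omega G)].\tag{A.3}$$

This holds for all $t>0$ at a fit, and for small $t$ at a local fit. The integrand on the left is nonnegative, and the log-determinant is at most $t\operatorname{tr}(\Omega G)$. Dividing by $t$ and applying Fatou's lemma yields

$$E[(\mathbf 1'z)^2]\le\sigma^2E[\mathbf 1'\Omega\mathbf 1],\qquad E\|z\|^2\le\sigma^2E[\operatorname{tr}\Omega].\tag{A.4}$$

The second inequality is for the NEME model only. Both remain valid on the boundary of the parameter space.

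It remains to prove convergence. Let $Z=(\mathrm I,X)$. The matrix $E[Z'\Omega Z]$ is positive definite because $C\ne0$. On compact sets of $\Gamma$, the entries of $Z'\Omega Z$, $Z'\Omega\bar Y$ and $\bar Y'\Omega\bar Y$, and the log-determinant, are continuous. They are dominated by a multiple of $N+\sum_{j,k}Y_{jk}^2$. By the uniform law of large numbers, the sample versions of $Q$, $\Lambda$ and the generalized least squares coefficients converge almost surely, uniformly on these sets.

Moreover,

$$\Lambda(\Gamma)\ge E[N]\log E[W]+\log(1+\operatorname{tr}\Gamma),$$

and the same inequality holds in the sample. The population minimizers therefore form a nonempty compact set, and the sample minimizers eventually remain in a fixed compact set. Uniform convergence proves the claim for ML.

REML changes the coefficient of $\log Q$ by $-(J+1)/I$ and adds $I^{-1}\log\det(I^{-1}\sum_iZ_i'\Omega_iZ_i)$. Since $(1+\operatorname{tr}\Gamma)^{-1}\mathrm I\preceq\Omega\preceq D^{-1}$, the added term is $O(I^{-1})\{1+\log(1+\operatorname{tr}\Gamma)\}$. Both parts of the argument are unaffected. ∎

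### A.3 Proofs of Theorems 1 and 2

In the EME model, put $u=1/(1+rN)$. Then

$$\Omega=\Omega_\infty+u\mathbf K\mathbf K'/N,\qquad\mathbf 1'z=u\mathbf K'e,\qquad\mathbf 1'\Omega\mathbf 1=Nu .$$

*Theorem 1.* Let $d=T^{-1}\sum_jC_{jj}\Delta_j-\delta$. Stable sizes and proportionality give $(\Omega C)_{jj}=KC_{jj}\{\kappa+(1-\kappa)u\}$. Equation 4.1 becomes

$$E[K\{\kappa+(1-\kappa)u\}d]=0,\quad\text{equivalently}\quad E[Kud\,(1+\kappa rN)]=0 .$$

Since $\delta-pATE=-E[Kd]/\bar K$, these two forms show that, for every real $t$,

$$\delta-pATE=\frac{1-\kappa}{\kappa\bar K}\,E[Kud\,\{1-t(1+\kappa rN)\}].\tag{A.5}$$

Condition on the sizes and potential outcomes. By Equation A.1, the conditional mean of $(\mathbf 1'\tilde X)(\mathbf 1'e)$ is $J(1-\kappa)Td$. The conditional mean of $(\mathbf 1'\tilde X)^2$ is $J(1-\kappa)T$. By Cauchy–Schwarz, the conditional mean of $(\mathbf 1'e)^2$ is at least $J(1-\kappa)Td^2$. The first inequality in Equation A.4 therefore gives

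$$(1-\kappa)T\,E[K^2u^2d^2]\le\sigma^2E[Ku]\le\frac{\sigma^2\bar K}{1+m}.\tag{A.6}$$

The last step is Jensen's inequality for the concave function $K/(1+rJK)$.

The variable $1+\kappa rN$ has mean $1+\kappa m$ and variance $\kappa^2c^2m^2$. Hence

$$\min_tE[\{1-t(1+\kappa rN)\}^2]=\frac{\kappa^2c^2m^2}{(1+\kappa m)^2+\kappa^2c^2m^2}.$$

Apply Cauchy–Schwarz to Equation A.5 with the minimizing $t$, and use Equation A.6. This proves the first inequality in Equation 4.2. Maximizing over $m$ proves the second. ∎

*Theorem 2.* Equation A.1 gives $E[\tilde X'\Omega_\infty e]=(\delta_{FE}-\delta)E[\tilde X'\Omega_\infty\tilde X]$. Substituting the decomposition of $\Omega$ into Equation A.2 gives

$$(\delta-\delta_{FE})\,E[\tilde X'\Omega_\infty\tilde X]=E[(\mathbf K'\tilde X/N)(\mathbf 1'z)].$$

By Equation A.4, $E[(\mathbf 1'z)^2]\le\sigma^2E[Nu]\le\sigma^2E[N]$. Cauchy–Schwarz proves Equation 4.4.

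In a sample, Equations A.2 and A.4 hold at the ML estimate for any fixed vector $p$. The stated choice of $p$ gives $\sum_i\Omega_{\infty,i}\tilde X_i=0$. The first identity above then holds for the fixed-effects estimate, by the usual partial regression formula. The rest of the proof is unchanged. ∎

### A.4 Proof of Theorem 3

For a constant $d_0\ge0$, put

$$v=\frac{d_0+a}{d_0+a+Jr},\qquad A=\mathrm I-(1-v)P,$$

with $v=1$ if the denominator is zero. Then $A(d_0\mathrm I+\Gamma)=(d_0+a)\mathrm I$. Since $e=(D+\Gamma)z$,

$$Ae=(d_0+a)z+A(D-d_0\mathrm I)z .$$

Let $\kappa_v=\kappa+(1-\kappa)v$. We have $\operatorname{tr}(AC)=T\kappa_v$ and

$$\operatorname{tr}(ACA)=T\{\kappa+(1-\kappa)v^2\}\le T\kappa_v .$$

Equations A.1 and A.2 give

$$T\kappa_v(\theta_v-\delta)=E[\tilde X'A(D-d_0\mathrm I)z],\qquad\theta_v=\frac{\sum_j(AC)_{jj}E[\Delta_j]}{T\kappa_v}.\tag{A.7}$$

By Appendix A.1, the weights $(AC)_{jj}$ are nonnegative, and they vanish when $C_{jj}=0$. In a proportional design they equal $\kappa_vC_{jj}$, so $\theta_v=cATE$. It therefore suffices to bound $\theta_v-\delta$.

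*Equation 4.5.* Take $d_0=1/H$, which is at least $1/\bar K$ by Jensen's inequality. Independence of $X$ and the sizes gives

$$E\|(D-d_0\mathrm I)A\tilde X\|^2\le\nu^2T\kappa_v .$$

To bound $E[\operatorname{tr}\Omega]$, use the identity

$$x'\Omega x=\min_y\{(x-\Gamma^{1/2}y)'D^{-1}(x-\Gamma^{1/2}y)+\|y\|^2\}.$$

It shows that $\operatorname{tr}\Omega$ is concave in $\mathbf K$. The trace is also symmetric in the coordinates of $\mathbf K$. Averaging over permutations and applying Jensen's inequality gives

$$E[\operatorname{tr}\Omega]\le\frac{J-1}{1/\bar K+a}+\frac1{1/\bar K+a+Jr}\le\bar K(J-1+v).$$

Cauchy–Schwarz in Equation A.7, together with Equation A.4, now yields

$$(\theta_v-\delta)^2\le\frac{\sigma^2\bar K\nu^2}{T}\cdot\frac{J-1+v}{\kappa_v}.$$

The last fraction is monotone in $v\in[0,1]$, with endpoint values $(J-1)/\kappa$ and $J$. It is therefore at most $M$.

*Equation 4.6.* Use Equation A.3 with $G=\mathrm I$ and $t=1$. Its left integrand satisfies

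$$e'(\Omega-\Omega_1)e=z'\{\mathrm I-(\mathrm I+D+\Gamma)^{-1}\}z\ge\sum_j\frac{z_j^2}{1+K_j}\ge\tfrac12z'Dz .$$

Also $\log\det(\mathrm I+\Omega)\le\sum_j\log(1+K_j)$. By Jensen's inequality, $E[z'Dz]\le2J\sigma^2\log(1+\bar K)$.

Now take $d_0=0$ in Equation A.7. We have $E[\tilde X'ADA\tilde X]\le T\kappa_v/H_{\min}$. Cauchy–Schwarz and $\kappa_v\ge\kappa$ complete the proof. ∎

### A.5 Proof of Theorem 4(a)

The bound in Theorem 1 increases with $c$, and $\sigma\le s$. It remains to construct populations that approach it.

Let $L$ be a large integer, $n=L^3$ and $\varepsilon=c^2/L^2$. Let $K=n$ with probability $1-\varepsilon$, and $K=nL$ otherwise. The coefficient of variation is at most $c$, and $\bar K/n\to1$. Set

$$Y_{jk}(x)=(x-p_j)\Delta+\xi_{jk}.$$

In small clusters, $\Delta=\xi_{jk}=0$. In large clusters, $\Delta=\eta L/\sqrt n$ and the $\xi_{jk}$ are independent $N(0,L/c^2)$. The constant $\eta>0$ is chosen below.

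Write $y=rJn$, $\Theta=T\eta^2c^2$, and

$$w_1=(1-\varepsilon)\Big(\kappa+\frac{1-\kappa}{1+y}\Big),\qquad w_2=\kappa+\frac{1-\kappa}{1+Ly}.$$

Randomization makes $\beta=-\delta p$ optimal for each $\delta$. The noise contributes $\varepsilon(L/c^2)\{JnL-1+1/(1+Ly)\}=Jn+O(1/L)$ to $Q$. The remaining contribution is

$$U(y)=T\min_\delta E[K\{\kappa+(1-\kappa)u\}(\Delta-\delta)^2]=\Theta\left\{\kappa L+\frac{(1-\kappa)L}{1+Ly}-\frac{c^2w_2^2}{w_1+c^2w_2/L}\right\}.$$

Since $0\le U\le\Theta L$ and $n=L^3$, both $\sigma^2$ and $s^2$ tend to 1. Expanding the logarithm in Equation 3.2 gives, uniformly in $y\ge0$,

$$\Lambda=\text{const}+(\bar K/n)\,U(y)+\log(1+y)+o(1).$$

Absorb the term $\kappa L$ of $U$ into the constant. The last term of $U$ is uniformly bounded. The terms $L/(1+Ly)$ and $\log(1+y)$ then confine all minimizers to a fixed compact subset of $(0,\infty)$. On such sets, $\Lambda$ converges uniformly, up to constants, to

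$$F(y)=\log(1+y)+\Theta(1-\kappa)\left\{\frac1y+\frac{\kappa c^2}{1+\kappa y}\right\}.$$

Differentiation gives

$$(1+y)F'(y)=1-\Theta(1-\kappa)g(y),\qquad g(y)=(1+y)\left\{\frac1{y^2}+\frac{\kappa^2c^2}{(1+\kappa y)^2}\right\}.$$

By definition, $R_\kappa(c)$ is the minimum of $(1+\kappa y)^2g(y)$. Let $m$ be its minimizer, and choose $\eta$ so that $\Theta(1-\kappa)g(m)=1$.

If $\kappa\ge1/2$, then $g$ is strictly decreasing, because the derivative of $(1+y)/(1+\kappa y)^2$ has the sign of $1-2\kappa-\kappa y$. So $m$ is the unique minimizer of $F$, and every sequence of fits has $y\to m$.

For any $\kappa$, the first-order condition for $m$ gives $g'(m)=-2\kappa g(m)/(1+\kappa m)<0$. So $m$ is a strict local minimizer of $F$, and some sequence of local fits has $y\to m$.

Along these sequences,

$$\sqrt n\,\delta=\frac{\eta c^2w_2}{w_1+c^2w_2/L}\to\frac{\eta c^2\kappa(1+m)}{1+\kappa m},\qquad\sqrt n\,pATE\to\eta c^2 .$$

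Therefore

$$T\bar K(\delta-pATE)^2\to\frac{\Theta c^2(1-\kappa)^2}{(1+\kappa m)^2}=\frac{(1-\kappa)c^2}{R_\kappa(c)}.\qquad∎$$

### A.6 Proof of Theorem 4(b) and (c)

Let $K=k_1,k_2$ with probabilities $q_1,q_2$, and put $k_*=k_1k_2/\bar K>1$. Set

$$Y_{jk}(x)=(x-p_j)\Delta+\alpha+\xi_{jk}.$$

Here $\Delta=0$ in small clusters and $\Delta=\eta$ in large clusters. The intercept $\alpha$ is independent $N(0,t)$. The $\xi_{jk}$ are constants, given $K$, that sum to zero in each cell, scaled so that $E[W]=S>0$. Effects do not vary by period, so $\theta_v=cATE$ in any design.

Write $b=a+Jr$, $w_a=K/(1+Ka)$ and $g(a)=E[\log(1+Ka)]$. Then

$$Q=S+tJE[w_b]+T\min_\delta E[\{\kappa w_a+(1-\kappa)w_b\}(\Delta-\delta)^2],$$

$$\Lambda=J\bar K\log Q+(J-1)g(a)+g(b).$$

With $V=T\eta^2q_1q_2k_*$, direct calculation gives

$$T\min_\delta E[w_a(\Delta-\delta)^2]=\frac V{1+k_*a},\qquad(pATE-cATE)^2=\frac{Vk_*\nu^2}{T}.\tag{A.8}$$

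For $\lambda\in(0,1)$, define the decreasing function $\psi(a)=\log\{1-\lambda k_*a/(1+k_*a)\}$.

*Claim. If $\lambda k_*\le1$ and $\bar K\le2k_1-2$, then $\bar K\psi/(\lambda k_*)+g$ is strictly increasing on $[0,\infty)$.*

Its derivative is

$$E[w_a]-\frac{\bar K}{\{1+(1-\lambda)k_*a\}(1+k_*a)}.$$

For $a>0$, the denominator exceeds $1+(2k_*-1)a$. This is at least $1+k_2a$, because $\bar K\le2k_1-2$. Since $E[w_a]\ge\bar K/(1+k_2a)$, the derivative is positive. This proves the claim.

*Part (b) when $\kappa\ge(J-1)/J$.* This case includes the PB-CRT, and $M=J$. Take $t=0$ and $\lambda=V/(S+V)$. The minimum of a sum is at least the sum of the minima, and the logarithm is concave. Hence

$$\log Q-\log(S+V)\ge\kappa\psi(a)+(1-\kappa)\psi(b).$$

Using $\psi(a)\ge\psi(b)$ and $J\kappa\ge J-1$, we obtain

$$\Lambda(\Gamma)-\Lambda(0)\ge(J-1)\{\bar K\psi(a)+g(a)\}+\{\bar K\psi(b)+g(b)\}.\tag{A.9}$$

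Choose $S$ so that $\lambda k_*=1$. By the claim, $\Gamma=0$ is the unique minimizer. There $\delta=pATE$ and $\sigma^2=V/(\lambda J\bar K)$, so Equation A.8 gives

$$\frac{(\delta-cATE)^2}{\sigma^2}=\lambda k_*\,\frac{J\bar K\nu^2}{T}.\tag{A.10}$$

This is equality in Equation 4.5.

*Part (b) when $\kappa<(J-1)/J$.* Now take $\lambda=\kappa V/(S+\kappa V)$, and choose $S$ so that

$$\lambda k_*=\frac{(J-1)\bar K}{J\bar K-1}\le1.$$

Let $t\to\infty$ and write $b=t\zeta$. Because $K\ge1$,

$$\Lambda-\log t\ge J\bar K\log\Big(S+\frac J{\zeta+1/t}\Big)+\log(\zeta+1/t)+(J-1)\log(1+a).$$

The minimizing $(a,\zeta)$ therefore remain in a compact subset of $[0,\infty)\times(0,\infty)$. On such sets the constraint $b\ge a$ is eventually inactive, and $\Lambda-\log t$ converges uniformly to

$$J\bar K\log\{S_a+J/\zeta\}+\log\zeta+(J-1)g(a)+E[\log K],\qquad S_a=S+\frac{\kappa V}{1+k_*a}.$$

The unique minimum over $\zeta$ has $J/\zeta=S_a/(J\bar K-1)$. Substituting leaves $(J\bar K-1)\psi(a)+(J-1)g(a)$, up to a constant. By the claim, this is uniquely minimized at $a=0$. Thus

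$$\delta\to pATE,\qquad\sigma^2\to\frac{S+\kappa V}{J\bar K-1}=\frac{\kappa Vk_*}{(J-1)\bar K}.$$

By Equation A.8, $(\delta-cATE)^2/\sigma^2\to(J-1)\bar K\nu^2/(\kappa T)$, as required.

*Part (c).* In a PB-CRT, take $t=0$, $k_1=k\ge2$, $k_2=k^2$ and $q_1=q_2=1/2$. Choose $S$ so that

$$\lambda=\frac V{S+V}=\frac{\log(1+k/2)}{4\bar K}\le\frac12 .$$

Here $k_*=H<2k$. Use $-\log(1-x)\le2x$ on $[0,1/2]$, followed by concavity of the logarithm. For every $a>0$,

$$-\bar K\psi(a)\le\tfrac12\log(1+k/2)\min(1,2ka)\le\tfrac12\log(1+k^2a)<g(a).$$

Equation A.9 holds for any $\lambda$, so $\Gamma=0$ is again the unique minimizer and Equation A.10 applies. As $k\to\infty$, we have $H\sim2k$, $\nu^2\sim1/(4k^2)$ and $\log\bar K\sim2\log k$. Substitution proves part (c). ∎

### A.7 Proof of Theorem 5

Apply Theorem 2 or Equation 4.5 under the reweighted distribution. Both bounds scale as $\sigma n^{-1/2}$. The weighted fit satisfies $\sigma^2\le s^2(\max\omega)E[N]/E[\omega N]$. Hence

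$$|\delta-\theta_{h^*}|/s=O(n^{-1/2}),$$

uniformly over outcome distributions.

Let $\Xi=E\sum_j(h_j-h_j^*)^2/(K_jC_{jj})$. Here and below, sums are over $j$ with $C_{jj}>0$. It remains to show that $\sup|\theta_h-\theta_{h^*}|/s=(E[N]\,\Xi)^{1/2}$ for $n\ge2$.

Let $\delta_0$ be the ordinary least squares coefficient. Given the sizes and potential outcomes, the residual in period $j$ has variance $C_{jj}(\Delta_j-\delta_0)^2$. Therefore

$$s^2E[N]\ge E\sum_jK_jC_{jj}(\Delta_j-\delta_0)^2 .$$

Both sets of weights have total mean one, so

$$\theta_h-\theta_{h^*}=E\sum_j(h_j-h_j^*)(\Delta_j-\delta_0).$$

Cauchy–Schwarz gives the upper bound.

For the lower bound, suppose that $\Xi>0$, as otherwise there is nothing to prove. Take $\Delta_j=(h_j-h_j^*)/(K_jC_{jj})$ when $C_{jj}>0$, and $\Delta_j=0$ otherwise. Set $Y_{jk}(x)=(x-p_j)\Delta_j+\xi_{jk}$, where the $\xi_{jk}$ sum to zero in each cell. Then $\delta_0=0$, $\theta_h-\theta_{h^*}=\Xi$, and $s^2E[N]=\Xi+E[W]/n$. Letting $E[W]\downarrow0$ completes the proof. ∎
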